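# Derivations of parabolic nilradicals and of all their invariant quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let 𝔫 be the nilradical of the Lie algebra of a parabolic subgroup P of a semisimple group, and let 𝔦 ⊂ 𝔫 be any P-stable ideal. We determine all derivations of 𝔫/𝔦 over every field of characteristic different from 2 and 3. We deduce two sharp extensions of a theorem of Ciatti and Cowling on root space preserving derivations. One holds over all these fields. The other covers quotients of real Iwasawa algebras, where four new families of exceptions appear.

## 1. Known results and what is new

Let 𝔤 = 𝔨 ⊕ 𝔞 ⊕ 𝔫 be an Iwasawa decomposition of a real semisimple Lie algebra, and let 𝔪 be the centraliser of 𝔞 in 𝔨. Ciatti and Cowling [CC] proved that every derivation of 𝔫 preserving the restricted root spaces lies in ad(𝔪 ⊕ 𝔞), unless 𝔤 has a summand 𝔰𝔬(n,1) or 𝔰𝔲(n,1). They present this as a step towards finding all derivations and automorphisms.

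The strongest related results I know are the following.

- Yamaguchi [Y] determined the Tanaka prolongations, and hence the grading preserving derivations, of parabolic nilradicals of real and complex simple Lie algebras.
- Over ℂ, all derivations are known for Borel nilradicals (Kostant [Ko], Leger and Luks [LL]) and for parabolic nilradicals (Khakimdzhanov [Kh]). The real case follows by complexification. Morita and Zhao [MZ] treat Borel nilradicals of Kac–Moody algebras.
- Over general fields, Ghimire and Huang [GH] found all derivations of the parabolic nilradicals of type A.

So the case of a full nilradical in characteristic 0 is known. It can be read off from Kostant's cohomology theorem. That theorem says nothing about quotients of 𝔫, and it is not available when the characteristic is small compared with the rank. The quotients arise as local models of Hessenberg manifolds [O] and as nilpotent Lie algebras of maximal rank [FS].

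Apart from the special cases just listed, the following results are, to my knowledge, new.

- **Theorem A** determines all derivations of 𝔫/𝔦 for every type, every parabolic, every P-stable ideal and every characteristic other than 2 and 3. The formula fails in both excluded characteristics.
- **Theorem B** extends the theorem of [CC] to all parabolic subgroups of absolutely simple groups over these fields.
- **Theorem C** extends it to quotients of real Iwasawa algebras, with the exact list of exceptions.
- **Corollary D** gives consequences for automorphism groups.

The method is to extend a highest weight vector in Der(𝔫/𝔦) by zero to a quotient of the Borel nilradical. There it can be tested on the Serre relations, weight by weight, as in [MZ].

## 2. Statements

Let Φ be a reduced root system with base Δ. Let S ⊂ Δ meet every irreducible component, and put Δ₀ = Δ∖S. For μ ∈ ℤΦ, let deg μ be the sum of its coefficients on S. Let Φ₀ be the set of roots of degree 0.

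Put Λ = ℤ[1/2] if Φ is simply laced, and Λ = ℤ[1/6] otherwise. **The field k is always assumed to be a Λ-algebra.**

Let G be the split adjoint group over k with maximal torus T. Its Lie algebra is 𝔱 ⊕ ⨁ k e_γ, where 𝔱 = Hom(ℤΦ, k) and the e_γ are Chevalley root vectors. Let P = LN be the parabolic subgroup with Lie algebra 𝔭 = 𝔩 ⊕ 𝔫, where 𝔩 has degree 0 and 𝔫 is the part of positive degree.

Fix a set H ⊂ Φ⁺ such that:

- **(H1)** H contains all positive roots of degree at most 1.
- **(H2)** If η ∈ Φ⁺∖H, δ ∈ Φ and deg δ ≥ 0, then η+δ ∉ H.

Put

$$\mathfrak i=\bigoplus_{\eta\in\Phi^+\setminus H}k\,e_\eta,\qquad \mathfrak q=\mathfrak n/\mathfrak i .$$

These 𝔦 are exactly the P-stable subspaces of [𝔫,𝔫]. Any other P-stable ideal in 𝔫 reduces to this case: delete the nodes α with e_α ∈ 𝔦, and then the components that miss S. We write ad 𝔭 for the image of 𝔭 in Der(𝔮).

For distinct α, β ∈ Δ, the corresponding Serre relation has weight

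$$\kappa(\alpha,\beta)=\beta+(1-\langle\beta,\alpha^\vee\rangle)\alpha=\alpha+s_\alpha\beta .$$

We now define integers m(μ) ≥ 0 for μ ∈ ℤΦ.

**Positive roots.** For μ ∈ Φ⁺, let Γ_μ be the graph with vertex set {α ∈ Δ : μ+α ∈ H}. Two vertices α, β are joined if μ+κ(α,β) ∈ H or μ+κ(β,α) ∈ H. Let c(μ) be the number of connected components contained in S. Put m(μ) = c(μ)−1 if the vertex set is nonempty and contained in S. Put m(μ) = c(μ) otherwise.

**Non-roots.** Call μ ∉ Φ∪{0} *admissible* if μ = γ−α with α ∈ S, γ ∈ H and deg γ ≥ 1, and if:

- **(A1)** μ+κ(α,β) ∉ H and μ+κ(β,α) ∉ H for all β ∈ Δ∖{α};
- **(A2)** μ+η ∉ H for all η ∈ Φ⁺∖H.

Put m(μ) = 1 if μ is admissible. In all remaining cases put m(μ) = 0.

Let V(μ) be the irreducible 𝔩-module of highest weight μ in characteristic 0.

**Theorem A.**

1. If char k = 0, then as 𝔩-modules
$$\operatorname{Der}(\mathfrak q)\cong\operatorname{ad}\mathfrak p\ \oplus\ \bigoplus_\mu V(\mu)^{\oplus m(\mu)} .$$
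Explicit highest weight vectors are given in §4.2.
2. For every commutative Λ-algebra K, we have Der_K(𝔮_K) = Der_Λ(𝔮_Λ) ⊗ K. Here 𝔮_K is defined by the same structure constants as 𝔮.
3. For every k, the L-module Der(𝔮)/ad 𝔭 has character ∑ m(μ) ch V(μ).

For example, take type A₃ and S = Δ, and let H omit only the highest root. Then dim ad 𝔭 = 6. The function m is 1 at α₂, ±(α₁−α₃), α₁−α₂, α₃−α₂ and α₂±(α₁−α₃), and is 0 elsewhere. So dim Der(𝔮) = 13.

Derivation algebras commute with field extension, so Theorem A also applies to non-split groups.

**Theorem B.** Let G be any absolutely simple adjoint k-group with absolute root system Φ. Let P = LN be a proper parabolic k-subgroup of type S, and let A be the maximal split central torus of L. Every derivation of 𝔫 that preserves the A-weight spaces lies in ad 𝔩, except precisely when dim A = 1 and one of the following holds:

- 𝔫 is abelian, and (Φ,S) is not of type A_r with S a single end node;
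- 𝔫 is a Heisenberg algebra, and Φ is not of type C_r with r ≥ 2 (this includes B₂ = C₂).

For the next theorem, let 𝔤 be a noncompact real simple Lie algebra of real rank r, with positive restricted roots Σ⁺ and Iwasawa algebra 𝔫. Let R ⊂ Σ⁺ contain the simple restricted roots and the sum of any two distinct adjacent ones. Assume that 𝔦 = ⨁_{λ∈Σ⁺∖R} 𝔤_λ is an ideal of 𝔫, and put 𝔮 = 𝔫/𝔦.

**Theorem C.** Every root space preserving derivation of 𝔮 lies in ad(𝔪 ⊕ 𝔞), except precisely in the following cases.

1. r = 1, and either 𝔮 is abelian of dimension at least 2, or 𝔮 = 𝔫 and 𝔤 ≅ 𝔰𝔲(1,s) with s ≥ 2.
2. r ≥ 2, the algebra 𝔤 is isomorphic to one of
$$\mathfrak{so}(r,s),\ \ \mathfrak{su}(r,s),\ \ \mathfrak{sp}(r,s)\quad(s\ge r+2),\qquad \mathfrak{so}^*(4r+2),$$
and the shortest simple restricted root has coefficient at most 1 in every element of R.

The case R = Σ⁺ is the theorem of [CC]. For r ≥ 2, Theorem C shows that their conclusion already holds for the largest three-step quotient of 𝔫. It also holds for the largest two-step quotient, unless 𝔤 ≅ 𝔰𝔬(r,s) with s ≥ r+2.

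**Corollary D.** In the setting of Theorem A, the group scheme Aut(𝔮) is smooth. Suppose also that k is algebraically closed and that m(μ) = 0 whenever deg μ = 0. Then the group of grading preserving automorphisms of 𝔮 is L ⋊ Ω. Here Ω is the group of permutations of Δ whose linear extensions preserve S and H.

## 3. Three lemmas on roots

We use the standard facts on root strings and the numbering of [B]. In particular, if γ, δ are roots with (γ,δ) > 0, then γ−δ ∈ Φ∪{0}. If γ, δ and γ+δ are roots, then [e_γ,e_δ] is e_{γ+δ} times a unit of Λ. The computations in this section take place over ℚ.

**Lemma 1.** Let α ∈ Δ, γ ∈ Φ⁺ and μ = γ−α ∉ Φ∪{0}. If η ∈ Φ⁺∖{α} and η+μ ∈ Φ, then η−α ∈ Φ. In particular, α is the only simple root whose sum with μ is a root.

*Proof.* Put ζ = η+μ and suppose η−α ∉ Φ. Then e_{−α} commutes with e_γ and e_η, and hence with [e_γ,e_η]. Since γ+η−α = ζ is a root, γ+η cannot be a root.

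Thus none of γ+η, η−α, ζ−η lies in Φ∪{0}. So (η,γ) ≥ 0, (η,α) ≤ 0 and (η,ζ) ≤ 0. This gives (η,η) = (η, ζ+α−γ) ≤ 0, which is absurd. ∎

The next lemma rules out cancellation in the Leibniz rule.

**Lemma 2.** Let α ∈ Δ and X = ad e_α. Let γ, σ ∈ Φ⁺∖{α} satisfy γ−α, σ−α ∉ Φ. Put a = −⟨γ,α^∨⟩ and b = −⟨σ,α^∨⟩. Suppose that 0 ≤ n ≤ b and that ξ = γ+σ+nα is a root. Then

$$w=\sum_{j=0}^nX^{n-j}y_j,\qquad\text{where } y_j=[e_\gamma,X^je_\sigma],$$

is e_ξ times a unit of Λ.

*Proof.* We have a, b ≥ 0, and y_n is e_ξ times a unit. If n = 0 or ξ−α ∉ Φ, then w = y_n. If a = 0, then Xe_γ = 0 and w = (n+1)y_n. Here n ≤ 3, and n ≤ 1 in the simply laced case, so n+1 is a unit.

Now assume a ≥ 1, n ≥ 1 and ξ−α ∈ Φ. If α were the short simple root of a component G₂, then γ and σ would both be the long simple root. Then ξ = 2γ+3α and ξ−α ∉ Φ, a contradiction. Hence |⟨δ,α^∨⟩| ≤ 2 for all roots δ.

Applying this bound to σ and ξ−α gives b ≤ 2 and a+b ≤ 2n. Therefore n = b, and (a,b) is (1,1), (1,2) or (2,2). None of these occurs in the simply laced case, since the first gives ⟨ξ−α,α^∨⟩ = −2 and the others have b = 2.

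Since ⟨ξ−2α,α^∨⟩ = b−a−4 ≤ −3, we have ξ−2α ∉ Φ∪{0}. So w = y_n + Xy_{n−1}, and Y = ad e_{−α} kills y_{n−1}. The 𝔰𝔩₂ relations give

$$Yy_n=b\,y_{n-1},\qquad YXy_{n-1}=(a+2-b)\,y_{n-1}.$$

As Y is injective on ℚe_ξ, it follows that w = ((a+2)/b) y_n. The factor is 3, 3/2 or 2, which is a unit. ∎

**Lemma 3.**

(a) Let μ ∈ Φ⁺, and let α ≠ β be simple roots with μ+α, μ+β ∈ Φ. Then μ+κ(α,β) or μ+κ(β,α) is a root.

(b) Let α, γ, μ be as in Lemma 1. Then μ+κ(α,β) ∉ Φ for all β ∈ Δ∖{α} if and only if s_αγ is the highest root ω of a component. In that case also μ+κ(β,α) ∉ Φ for all such β.

*Proof.* (a) If (μ,α) < 0, then ⟨μ+β,α^∨⟩ ≤ ⟨β,α^∨⟩−1. So the α-string through μ+β reaches μ+κ(α,β). The case (μ,β) < 0 is symmetric.

Otherwise μ+α is longer than μ and α, and μ+β is longer than μ and β. So μ, α, β are short roots of one component. Then (μ+α, μ+β) ≥ |μ|²+(α,β) > 0. This makes α−β a root, which is impossible.

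(b) We have s_α(μ+κ(α,β)) = s_αγ+β, and s_αγ+α = s_αμ ∉ Φ. So the condition says that no simple root can be added to the positive root s_αγ. This proves the equivalence.

If γ = s_αω, then (γ,β) ≥ 0 for β ≠ α. Now μ+κ(β,α) = γ+jβ with j ≥ 1. If this were a root, it would lie in the component of ω and be longer than ω, which is impossible. ∎

## 4. Proof of Theorem A

Let 𝔲 and 𝔲₀ be the spans of the e_γ with γ in Φ⁺ and Φ₀⁺ respectively. Put

$$\mathfrak v=\mathfrak u/\mathfrak i=\mathfrak u_0\ltimes\mathfrak q .$$

This algebra has basis e_γ (γ ∈ H) and is generated by the e_α (α ∈ Δ). It follows that 𝔮 is generated by its degree one part 𝔮₁, and that the e_α (α ∈ S) generate 𝔮₁ as a 𝔲₀-module. Both Der(𝔳) and Der(𝔮) are graded by ℤΦ.

### 4.1. Derivations of 𝔳

Let 𝔣 be the free Lie algebra on generators x_α (α ∈ Δ), and let J be the kernel of the natural map 𝔣 → 𝔳. The ideal J contains the Serre elements

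$$z_{\alpha\beta}=(\operatorname{ad}x_\alpha)^{1-\langle\beta,\alpha^\vee\rangle}x_\beta .$$

In characteristic 0 these are defining relations for 𝔲 [Ka, Theorem 9.11]. In that case J is generated by them together with homogeneous elements whose weights lie in Φ⁺∖H.

Any choice of vectors d(x_α) ∈ 𝔳 of weights α+μ extends uniquely to a derivation d: 𝔣 → 𝔳 of weight μ. It descends to 𝔳 exactly when d(J) = 0. Since J acts trivially on 𝔳, it suffices to check this on ideal generators of J.

**Weight 0.** These derivations scale the generators, so they form ad 𝔱.

**Negative roots.** If μ is a negative root, no α+μ is a positive root. So there is no nonzero derivation of weight μ.

**Positive roots.** Let μ ∈ Φ⁺. Write d(x_α) = t_α[e_μ,e_α]. The bracket is nonzero in 𝔳 exactly when α is a vertex of Γ_μ.

The element d(z_{αβ}) is linear in (t_α,t_β). It vanishes when t_α = t_β, because ad e_μ is a derivation. Hence

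$$d(z_{\alpha\beta})=(t_\beta-t_\alpha)\,Q,\qquad Q=(\operatorname{ad}e_\alpha)^{1-\langle\beta,\alpha^\vee\rangle}[e_\mu,e_\beta].$$

Root strings are unbroken, so Q ≠ 0 exactly when β is a vertex and μ+κ(α,β) ∈ H. In that case d(z_{αβ}) depends on t_α, so α is a vertex too.

Thus d kills the Serre elements if and only if t is constant on each component of Γ_μ. By (H2), d kills every element with weight in Φ⁺∖H. So constancy on components is necessary for d to descend, and it is sufficient in characteristic 0.

**Non-roots.** Let D ≠ 0 be a derivation of 𝔳 of weight μ ∉ Φ∪{0}. By Lemma 1, after scaling, De_α = e_γ for one α ∈ Δ with γ = α+μ ∈ H, and D kills the other generators. We show that (A1) and (A2) hold.

Let σ ∈ Φ⁺∖{α} satisfy σ−α ∉ Φ. By Lemma 1, σ+μ ∉ Φ, so De_σ = 0. In the notation of Lemma 2, the Leibniz rule gives

$$D(X^{n+1}e_\sigma)=w\quad\text{in }\mathfrak v.\tag{1}$$

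- Take σ = β ∈ Δ∖{α} and n = −⟨β,α^∨⟩. The left side of (1) is 0, so Lemma 2 gives μ+κ(α,β) ∉ H.
- Put j = 1−⟨α,β^∨⟩. Applying D to (ad e_β)^j e_α = 0 gives (ad e_β)^j e_γ = 0 in 𝔳. Hence μ+κ(β,α) = γ+jβ ∉ H.
- Suppose η ∈ Φ⁺∖H and η+μ ∈ H. By Lemma 1, η = σ+(n+1)α, where σ is the bottom of the α-string through η and 0 ≤ n < b. The left side of (1) is 0, because e_η ∈ 𝔦. The right side is nonzero by Lemma 2. This contradiction proves (A2).

Conversely, assume (A1), (A2) and char k = 0. Put d(x_α) = e_γ and d(x_β) = 0 for β ≠ α. Then d kills the Serre elements not involving x_α. It kills the other generators of J for reasons of weight. So d descends to 𝔳.

### 4.2. Highest weight vectors

A derivation of 𝔮 commutes with ad 𝔲₀ if and only if its extension by zero on 𝔲₀ is a derivation of 𝔳. So Der(𝔮)^{𝔲₀} is the space of derivations of 𝔳 that kill e_β for β ∈ Δ₀ and send e_α into 𝔮 for α ∈ S.

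Extend the function c by putting c(0) = |S|, and c(μ) = m(μ) for μ ∉ Φ⁺∪{0}. Then §4.1 shows that

$$\dim\operatorname{Der}(\mathfrak q)^{\mathfrak u_0}_\mu\le c(\mu),\quad\text{with equality if }\operatorname{char}k=0.\tag{2}$$

In characteristic 0, the space Der(𝔮)^{𝔲₀} is the direct sum of the image of the centre of 𝔩 and the lines spanned by the following derivations. Generators of 𝔳 that are not mentioned are sent to 0.

- For each μ ∈ Φ⁺ and each component C ⊂ S of Γ_μ, the derivation with e_α ↦ [e_μ,e_α] for α ∈ C.
- For each admissible μ = γ−α, the derivation with e_α ↦ e_γ.

By complete reducibility, Der(𝔮) ≅ ⨁ V(μ)^{⊕c(μ)}.

The highest weight vectors of ad 𝔭 are images of those of 𝔭. The latter are the central elements of 𝔩 and the multiples of those e_μ (μ ∈ Φ⁺) that commute with 𝔲₀. If such an e_μ acts nontrivially on 𝔮, the vertex set of Γ_μ is nonempty and contained in S. Conversely, if the vertex set has this property, then ad e_μ is a nonzero element of Der(𝔮)^{𝔲₀}.

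So V(μ) has multiplicity c(μ)−m(μ) in ad 𝔭. This proves part 1.

### 4.3. Positive characteristic and rings

Let k be algebraically closed. Let U₀ ⊂ L be the subgroup generated by the positive root groups, and let B⁻ be the opposite Borel subgroup of L. For dominant ν, the induced module ∇(ν) = ind_{B⁻}^L ν has the same character as V(ν) [J, II.5].

The following inequality is a numerical form of a result of Grosshans [Gr]. For every finite-dimensional rational L-module M,

$$\dim M\le\sum_\nu\dim(M^{U_0})_\nu\cdot\dim V(\nu).\tag{3}$$

To prove it, let ν be a maximal weight of M. Then M_ν ⊂ M^{U₀}, and the projection M → M_ν is B⁻-equivariant when B⁻ acts on the target through ν. Frobenius reciprocity gives an L-map M → ∇(ν)^{⊕dim M_ν} that is injective on M_ν. Its kernel does not have the weight ν. Induction on the dimension, applied to the kernel, gives (3).

Apply (3) to M = Der(𝔮_k), and use M^{U₀} ⊂ M^{𝔲₀} and (2). We obtain

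$$\dim\operatorname{Der}(\mathfrak q_k)\le\sum_\nu c(\nu)\dim V(\nu)=\dim\operatorname{Der}(\mathfrak q_{\mathbb Q}).\tag{4}$$

The Leibniz rule defines a graded map of free Λ-modules

$$\partial:\operatorname{End}(\mathfrak q_\Lambda)\to\operatorname{Hom}(\mathfrak q_\Lambda\otimes\mathfrak q_\Lambda,\mathfrak q_\Lambda),$$

with Der_K(𝔮_K) = ker(∂⊗K). By (4), the rank of ∂ does not drop modulo any prime of Λ. Since Λ is a principal ideal domain, every nonzero invariant factor of ∂ is a unit. Hence the kernel commutes with every base change. This proves part 2, and shows that the character of Der(𝔮_k) does not depend on k.

The character of ad 𝔭 does not depend on k either. Whether a root vector acts trivially on 𝔮 depends only on H, because the nonzero structure constants are units. Also 𝔱 acts faithfully, because the roots of degree 1 generate ℤΦ. Indeed, for β ∈ Δ₀, take a shortest path from S to β in the Dynkin diagram. The sums of its nodes with and without β are both roots of degree 1.

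Part 3 now follows from part 1. ∎

## 5. Full nilradicals and the proof of Theorem B

Let H = Φ⁺, with Φ irreducible and with highest root ω. By Lemma 3(a), every Γ_μ is a complete graph, so m vanishes on roots. Note that s_αω−α = s_α(ω+α) never lies in Φ∪{0}. So Lemma 3(b) identifies the admissible weights, and Theorem A gives, for every k,

$$\operatorname{ch}\bigl(\operatorname{Der}(\mathfrak n)/\operatorname{ad}\mathfrak p\bigr)=\sum_{\alpha\in S,\ \deg s_\alpha\omega\ge1}\operatorname{ch}V(s_\alpha\omega-\alpha).\tag{5}$$

To prove Theorem B, extend scalars to a separable closure. The centre of L has character lattice ℤ^S, on which the Galois group acts through diagram automorphisms. So dim A is the number of Galois orbits in S, and two elements of S agree on A exactly when they lie in the same orbit.

The derivations preserving the A-weight spaces are the A-invariant ones, and (ad 𝔭)^A = ad 𝔩. By (5), there are further ones exactly when s_αω and α agree on A for some α ∈ S. This forces deg s_αω = 1, that is,

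$$\deg\omega=1+j,\qquad j=\langle\omega,\alpha^\vee\rangle .$$

In type A_r, the simple roots not orthogonal to ω are the end nodes. In every other type there is exactly one such root, and it has coefficient 2 in ω. For this root, j = 2 in type C_r and j = 1 otherwise. In rank at least 2, the algebra 𝔫 is Heisenberg exactly when S is the set of simple roots not orthogonal to ω. Type A₁ gives no solution of the equation above, and there are four other cases.

- **j = 0.** Then deg ω = 1, so S = {α} and 𝔫 is abelian. The roots s_αω = ω and α agree on A. This gives every abelian case except the end nodes of type A.
- **j = 1, not of type A.** Then S = {α} and 𝔫 is Heisenberg. The roots s_αω = ω−α and α agree on A.
- **j = 1, type A_r.** Up to symmetry, α = α₁ and S = {α₁,α_i} with i > 1. On A, the root s_αω agrees with α_i. So it agrees with α₁ exactly when i = r and dim A = 1. In that case 𝔫 is Heisenberg.
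- **j = 2, type C_r.** Then α = α₁ and S = {α₁,α_r}. On A, the root s_αω agrees with α_r, which is never in the orbit of α₁.

These are the exceptions stated in Theorem B. ∎

**Characteristics 2 and 3 must be excluded from Theorem A.** Take S = Δ, H = Φ⁺, α = α₁ and β = α₂. In type A₃ put γ = α₃, and in type C₃ put γ = α₂+α₃. Define De_α = e_γ and D[e_α,e_β] = [e_γ,e_β], and let D kill the other root vectors.

The only Leibniz identity that is not immediate is the one for the pair e_α, [e_α,e_β]. It says that w = 0, where w is as in Lemma 2 with σ = β and n = 1. By the proof of that lemma, w = 2y₁ in type A₃ and w = 3y₁ in type C₃. So D is a derivation in characteristic 2 and 3 respectively. Its weight γ−α occurs neither in ad 𝔭 nor in (5).

## 6. Proof of Theorem C

Suppose first that r = 1. If 𝔮 is abelian, every endomorphism is a root space preserving derivation. The algebra ad(𝔪 ⊕ 𝔞) consists of sums of scalars and skew-symmetric maps, so it is all of End(𝔮) only when dim 𝔮 = 1. If 𝔮 is not abelian, then 𝔮 = 𝔫, and 𝔤 is 𝔰𝔲(1,s) or 𝔰𝔭(1,s) with s ≥ 2, or 𝔣₄₍₋₂₀₎. The centre of 𝔫 has dimension 1, 3 or 7 respectively, and Theorem B gives the claim.

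Now let r ≥ 2, and complexify. Then S and Δ₀ are the white and black nodes of the Satake diagram. We take the Satake diagrams and multiplicities from [He, Ch. X, Table VI]. Write res for restriction to 𝔞, so that

$$H=\{\gamma\in\Phi^+:\operatorname{res}\gamma\in R\cup\{0\}\}.$$

By Theorem A, there is a root space preserving derivation outside ad(𝔪 ⊕ 𝔞) exactly when m(μ) > 0 for some μ with res μ = 0. In Steps 1 and 2 we show that such a μ forces case 2.

Let λ₁,…,λ_r be the simple restricted roots. Recall that [𝔤_ν,𝔤_{ν′}] ≠ 0 whenever ν, ν′ and ν+ν′ lie in Σ⁺. So the condition on R in case 2 is equivalent to λ_{r−1}+2λ_r ∉ R in type B_r, and to 2λ_r ∉ R in type BC_r.

### Step 1: μ is a root

Here μ ∈ Φ₀⁺, and m(μ) > 0 implies that Γ_μ is disconnected. Let α, β be any two vertices that are not joined. By Lemma 3(a), we may assume that ξ = μ+κ(α,β) is a root outside H.

If α and β are both white, both are adjacent to the connected black set supp μ. The diagram has no cycles, so they are not adjacent to each other, and res ξ = res α + res β. The hypothesis on R then forces res α = res β. If one of α, β is black, res ξ is again a multiple of one simple restricted root.

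In both cases Σ has type BC_r and res ξ = 2λ_r ∉ R. So we are in case 2, unless 𝔤 is one of the following three algebras.

- **𝔰𝔲(r,r+1).** Here Φ₀ is empty, so there is no such μ.
- **𝔰𝔭(r,r+1).** The black nodes are pairwise non-adjacent, so μ is simple and α, β are white. But distinct white nodes have distinct restrictions, a contradiction.
- **𝔢₆₍₋₁₄₎.** The black nodes are α₃, α₄, α₅, and res α₁ = res α₆ = λ₂. Two vertices α, β cannot be adjacent in the Dynkin diagram, since that would give ⟨μ,(α+β)^∨⟩ = −2. So res ξ = res α + res β, and the only pair that can fail to be joined is {α₁,α₆}. This forces μ = α₃+α₄+α₅. But then α₂ is a vertex joined to both, so Γ_μ is connected, a contradiction.

### Step 2: μ = γ−α is admissible

Put λ = res α = res γ. Since γ ≠ α, we have dim 𝔤_λ ≥ 2, so 𝔤 is not split. We use two consequences of (A1).

**(i)** *If β ∈ Δ is not adjacent to α and res β ≠ λ, then γ+β ∉ Φ.*

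Otherwise γ+β = μ+κ(α,β) would lie in H, by the hypothesis on R.

**(ii)** *If λ′ is a simple restricted root adjacent to λ, then Σ⁺∩(ℤλ+ℤλ′) is not contained in R.*

Suppose it is. Let Φ′ be the subsystem generated by the nodes restricting to 0, λ or λ′. Its positive roots lie in H. By (A1) and Lemma 3(b), s_αγ is the highest root of the component of Φ′ containing γ. Its restriction is a multiple of λ, so this component has no node restricting to λ′. Hence e_γ commutes with 𝔤_{λ′}, and so do its real and imaginary parts.

This is impossible. Let θ be the Cartan involution, and let U ∈ 𝔤_λ and W ∈ 𝔤_{λ′} be nonzero. Then [θU,[U,W]] = [[θU,U],W] ≠ 0, because (λ,λ′) ≠ 0. This proves (ii).

If 𝔤 is complex, then Δ consists of two copies of one diagram, and γ is the twin of α. Any neighbour β of γ contradicts (i). So 𝔤 is absolutely simple.

By (ii), λ lies in no subdiagram of type A₂ of the restricted Dynkin diagram. Together with dim 𝔤_λ ≥ 2, this leaves only the following algebras in the table. (Recall that 𝔰𝔲(2,2) ≅ 𝔰𝔬(2,4) and 𝔰𝔬\*(8) ≅ 𝔰𝔬(2,6).) Where two white nodes have the same restriction, the symmetry of the diagram lets us take α to be either one.

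**𝔰𝔬(r,s), s ≥ r+2.** Here λ = λ_r, and (ii) gives λ_{r−1}+2λ_r ∉ R. This is case 2.

**𝔰𝔲(r,s), s > r.** Put n = r+s. The white nodes are α_i and α_{n−i} for i ≤ r, and both restrict to λ_i. Take α = α_i.

- If i < r, then γ = α_{n−i}, and β = α_{n−i−1} contradicts (i).
- If i = r, then γ = ε_j−ε_{s+1} with r < j ≤ s, because γ−α ∉ Φ∪{0}. Now β = α_{s+1} contradicts (i).

**𝔰𝔭(r,s) with s ≥ r, and 𝔰𝔬\*(4r+2).** The nodes α₁, α₃, …, α_{2r−1} are black, and res α_{2i} = λ_i. Take α = α_{2i}.

- If i < r, then γ = ε_{2i−1}−ε_{2i+2}, and β = α_{2i+2} contradicts (i).
- If i = r and γ involves ε_{2r−1}, then β = α_{2r−2} contradicts (i).
- For 𝔰𝔭(r,s), the remaining roots restricting to λ_r are α and the ε_{2r}±ε_j with j > 2r. For these, γ−α ∈ Φ∪{0}, which is excluded.
- For 𝔰𝔬\*(4r+2), there remains γ = α_{2r+1}. The only root among the weights in (A1) is μ+κ(α,α_{2r−1}) = ε_{2r−1}+ε_{2r}, which restricts to 2λ_r. Condition (A2) is automatic, since res μ = 0. So μ is admissible **if and only if** 2λ_r ∉ R.

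**𝔢₆₍₋₁₄₎.**

- If α = α₂, then γ = α₂+α₃+2α₄+α₅, and β = α₁ contradicts (i).
- If α = α₁, then γ is α₆, α₅+α₆, α₄+α₅+α₆ or α₃+α₄+α₅+α₆. The nodes β = α₅, α₄, α₂, α₂ respectively contradict (i).

### Step 3: the exceptions occur

For 𝔰𝔬\*(4r+2) this was shown in Step 2. For the other three families, let 𝔽 be ℝ, ℂ or ℍ respectively, and grade 𝔫 = 𝔫⁰ ⊕ 𝔫¹ ⊕ 𝔫² by the coefficient of λ_r.

The algebra 𝔫⁰ consists of the strictly upper triangular r×r matrices over 𝔽. It acts by left multiplication on 𝔫¹ = M_{r×(s−r)}(𝔽), whose rows are root spaces. In case 2 we have 𝔫² ⊂ 𝔦.

Consider the map that is 0 on 𝔫⁰ and is right multiplication by diag(1,0,…,0) on 𝔫¹. It is a root space preserving derivation of 𝔫/𝔫², so it induces one of 𝔮. Since s−r ≥ 2, it has both eigenvalues 0 and 1 on 𝔤_{λ_r}. But the eigenvalues of an element of ad(𝔪 ⊕ 𝔞) on a root space all have the same real part. So this derivation is not in ad(𝔪 ⊕ 𝔞). ∎

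## 7. Proof of Corollary D

The fibre dimension of the group scheme Aut(𝔮_Λ) is upper semicontinuous, by Chevalley's theorem applied along the identity section. Together with Theorem A(2), this gives

$$\dim\operatorname{Aut}(\mathfrak q_k)\ge\dim\operatorname{Aut}(\mathfrak q_{\mathbb Q})=\dim\operatorname{Der}(\mathfrak q_{\mathbb Q})=\dim\operatorname{Der}(\mathfrak q_k).$$

So Aut(𝔮_k) is smooth.

By §4.3, T and 𝔱 act faithfully on 𝔮. If some e_β with β ∈ Φ₀ acted trivially, so would the nonzero element [e_β,e_{−β}] of 𝔱. Hence 𝔩 acts faithfully. The kernel of the action of L is therefore étale, hence central, hence trivial. By hypothesis, the derivations of degree 0 form ad 𝔩. So L is the identity component of the group of graded automorphisms.

Let τ ∈ Ω. Over ℚ, the homomorphism 𝔣 → 𝔳 given by x_α ↦ e_{τα} kills the generators of J, because their weights lie outside H. So it induces an automorphism of 𝔳_ℚ. This automorphism preserves 𝔳_Λ, which is generated by the e_α. We obtain an action τ ↦ φ_τ of Ω on 𝔮_k. Each φ_τ normalises T and TU₀, so it lies in L only if τ = 1.

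Now let φ be any graded automorphism. After multiplying by an element of L, we may assume that φ normalises T and TU₀. It then induces an automorphism τ of ℤΦ that preserves Δ₀ and the weights of 𝔮 in each degree. The set S consists of the degree one roots that are not the sum of a degree one root and an element of Δ₀. So τ preserves S, and τ ∈ Ω.

Replacing φ by φφ_τ⁻¹, we may assume that φ centralises T. An automorphism of L fixing T pointwise is conjugation by an element of T, so we may further assume that φ centralises L. Finally, multiplying by an element of Z(L) ≅ (k^×)^S, we may assume that φ fixes e_α for all α ∈ S. Then φ is the identity on 𝔮₁, and hence on 𝔮. ∎
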